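\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}\,}
\begin{document}
\title{\bf Nonlinear Instability of Einstein Static Universe over Lyra Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed Einstein static universe of Lyra geometry is studied with the exact field equations. Vector perturbations, which are frozen in the linear theory, are shown to destroy its stability. For every bound $M$ there are smooth initial data, arbitrarily close to the static ones, whose evolution cannot stay smooth with its geometry, displacement vector and vorticity bounded by $M$. This failure occurs within a time polynomial in the inverse amplitude. The result holds in every slicing, for either sign of the Lyra term, any cosmological constant and any barotropic fluid with $\rho+p>0$ and $0<dp/d\rho\le1$. It covers models which are stable against all linear perturbations. It also extends to oscillating closed universes, and to general relativity and scalar-tensor gravity with a perfect fluid.

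Pacs: 04.20.Ex, 04.50.Kd, 98.80.Jk
\end{abstract}

\section{Introduction}
Lyra's geometry \cite{Lyra} keeps Weyl's idea of a local choice of scale, but its connection preserves lengths. Sen \cite{Sen} built a theory of gravitation on it, and his first application was a static universe similar to Einstein's. In this theory a geometrical field, the displacement vector, enters the field equations beside the matter. Nonstatic models and a scalar-tensor version followed \cite{Halford,SenDunn}.

The Einstein static universe (ESU) returned to cosmology as the past state of the emergent universe \cite{Ellis}. Since that state must last for an infinite time, its stability is essential. In general relativity it is unstable against homogeneous perturbations, while its inhomogeneous scalar modes oscillate if the sound speed obeys $c_s^2>1/5$ \cite{Gibbons,BEMT}. Better behaved versions have been sought with a ghost field \cite{BT}, in $f(R)$ gravity \cite{GGD} and, by Darabi, Heydarzade and Hajkarim \cite{DHH}, in Lyra geometry. The last work gives an interval of $\omega=p/\rho$ for which the homogeneous mode oscillates. In \cite{BEMT,GGD,DHH} vector perturbations are found to be neutrally stable for every equation of state, because the linearized vorticity is constant.

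Much less is known beyond linear order. The second order constraints on perturbations were studied in \cite{LU,NHB}, and homogeneous Bianchi IX perturbations in \cite{BY}. Graham, Horn, Rajendran and Torroba \cite{GHRT}, working with an elastic source, left open whether a linearly stable closed universe can survive its nonlinearities for ever. We know of no earlier theorem which decides this for a linearly stable ESU containing a perfect fluid.

For incompressible Newtonian fluids, the gradual growth of gradients has been studied since the work of Yudovich \cite{Yud}; see \cite{DEJ} for its relation to twisting. The closest argument to ours is that of Kiselev, Park and Yao \cite{KPY}. They prove vorticity growth in axisymmetric flow by showing that the vorticity integral between two mirror planes is monotone, and we borrow this idea. In their flow the sign comes from the centrifugal force. On a dynamical spacetime there is also a gravitomagnetic force, which contains gravitational waves of unknown sign and may be much larger than the initial perturbation. Our main step is to show that a discrete symmetry of high order, together with the momentum constraint, fixes the sign of this force at all times.

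In this paper, we first recall the field equations and then carry out a short linear analysis. It shows that the interval of \cite{DHH} contains a growing quadrupole, and that linearly stable models exist once a cosmological constant is allowed. We then prove the main result, Theorem 1. Given $M$ and $q$, there is a vortical perturbation of size $\delta$ in $C^q$ whose evolution violates the bound $M$, or ceases to be smooth, within a time of order $\delta^{-2q-7}$. Finally, Theorem 2 gives a perturbation independent of $M$ for which derivatives of the vorticity grow at least like $\delta^2t$.

\section{Lyra Geometry}
A Lyra manifold carries a metric $g_{\mu\nu}$, a gauge function $A$ and a displacement vector $\phi^\mu$. In the normal gauge $A=1$, with signature $(-+++)$ and $8\pi G=1$, the field equations are \cite{Sen,DHH}
\begin{equation}\label{field}
G_{\mu\sigma}+\Lambda g_{\mu\sigma}=T_{\mu\sigma}+\nu\Big(\phi_\mu\phi_\sigma-\frac12g_{\mu\sigma}\phi^\alpha\phi_\alpha\Big),\qquad \nu=\pm\frac32 .
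\end{equation}
Here $G_{\mu\sigma}$ and $\nabla$ belong to the Levi-Civita connection, and we have allowed a cosmological constant. We keep both signs of $\nu$, because the Friedmann equations of \cite{DHH} correspond to $\nu=3/2$, while its covariant equation corresponds to $\nu=-3/2$. As in \cite{DHH}, the matter is a separately conserved perfect fluid,
\begin{equation}
T_{\mu\sigma}=(\rho+p)u_\mu u_\sigma+pg_{\mu\sigma},\qquad p=p(\rho),\qquad\nabla^\mu T_{\mu\sigma}=0 .
\end{equation}
The vector $\phi$ is future timelike, with $\phi^\alpha\phi_\alpha=-\beta^2$ and $\beta>0$. We use the same letter for a vector and its one-form.

Let $\Omega=d\phi$. The divergence of (\ref{field}) is $(\nabla_\mu\phi^\mu)\phi_\sigma+\phi^\mu\Omega_{\mu\sigma}=0$. Contraction with $\phi^\sigma$ separates the two terms:
\begin{equation}\label{euler}
\nabla_\mu\phi^\mu=0,\qquad \phi^\mu\Omega_{\mu\sigma}=0 .
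\end{equation}
These are the Euler equations of a stiff fluid with velocity $\phi/\beta$, whose density and pressure equal $\nu\beta^2/2$. Up to a constant factor, $\Omega$ is $\beta$ times the vorticity tensor of this fluid, and we call it the vorticity.

We use one standard fact about the Cauchy problem. If $\rho+p>0$ and $0<dp/d\rho\le1$, smooth data satisfying the constraints have a maximal globally hyperbolic development, which is unique up to isometry \cite{FR,CBG}. The harmonically reduced system is symmetric hyperbolic, with one Euler block for each fluid, and the sign of $\nu$ enters only an undifferentiated source. By uniqueness, the symmetry group of the data acts on the development. For any other equation of state, our nonlinear results apply to those globally hyperbolic solutions which keep the symmetries of their data.

\section{Einstein Static Universe, Linear Perturbations and Stability Analysis}
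This section is a two-fluid version of the calculation in \cite{BEMT}. It is included for comparison and is not used in the later proofs. A closed ESU of radius $a_0=1$ satisfies
\begin{equation}\label{static}
\rho_0+\frac\nu2\beta_0^2+\Lambda=3,\qquad p_0+\frac\nu2\beta_0^2-\Lambda=-1 .
\end{equation}
The two fluids have inertial densities $\mu_1=\rho_0+p_0$ and $\mu_2=\nu\beta_0^2$, with $\mu_1+\mu_2=2$. Their squared sound speeds are $c_1^2=c_s^2=dp/d\rho$ and $c_2^2=1$. Put $F=\mu_1(1-c_s^2)/2$.

For a homogeneous perturbation, $\delta\rho_i+3\mu_i\delta a$ is constant. The acceleration equation then gives
\begin{equation}\label{hom}
\delta\ddot a+(3F-4)\,\delta a=\mathrm{const}.
\end{equation}
For inhomogeneous scalar perturbations assume $\mu_1\neq0$. In the longitudinal gauge, with potential $\Phi$ and velocity potentials $v_i$, the equations are
\begin{gather}
2(\Delta+3)\Phi=\sum\delta\rho_i,\qquad 2\dot\Phi=-\sum\mu_iv_i,\qquad 2(\ddot\Phi-\Phi)=\sum c_i^2\delta\rho_i,\label{lin1}\\
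\delta\dot\rho_i+\mu_i(\Delta v_i-3\dot\Phi)=0,\qquad \mu_i(\dot v_i+\Phi)+c_i^2\delta\rho_i=0 .\label{lin2}
\end{gather}
On a harmonic with $-\Delta=\kappa^2=n(n+2)$ they imply
\begin{equation}\label{matrix}
\delta\ddot\rho_i+\sum_jQ_{ij}\delta\rho_j=0,\qquad Q_{ij}=\kappa^2c_i^2\delta_{ij}-\frac{\mu_i}{2}(1+3c_j^2).
\end{equation}
Conversely, for $n\ge2$ every solution of (\ref{matrix}) solves the full system, if $\Phi$ and $v_i$ are defined by the first equations of (\ref{lin1}) and (\ref{lin2}). The squared frequencies are the eigenvalues of $Q$, and
\begin{equation}
\det Q=\kappa^2\big[(\kappa^2-4)c_s^2-F\big],\qquad \mathrm{tr}\,Q=\kappa^2(1+c_s^2)+3F-4 .
\end{equation}
For $n=1$ the constraint forces $\delta\rho_1+\delta\rho_2=0$, which selects the eigenvalue $3(c_s^2+F)$. The linearized vorticity of each fluid is constant. Tensor modes obey $\ddot h_{ij}=(\Delta-2)h_{ij}$ and oscillate. Two cases are of interest.
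\begin{itemize}
\item Let $\Lambda=0$, $p=\omega\rho$ and $\rho_0>0$, as in \cite{DHH}. Then (\ref{static}) gives $\rho_0=4/(1-\omega)$ and $\nu\beta_0^2=-2(1+3\omega)/(1-\omega)$, so $F=2(1+\omega)$. If $\nu>0$, then $\omega<-1/3$ and the homogeneous mode grows. If $\nu<0$, then $-1/3<\omega<1$, which is exactly the interval $\omega^2<1-8/(3\rho_0)$ of \cite{DHH}. There $\det Q=16(\omega-1)<0$ for $n=2$, so the quadrupole grows. This mode is lost if the two fluids are given a common velocity, as in \cite{BT}.
\item Let $\nu=-3/2$, $\Lambda=1$, $p=\rho/2$, $\rho_0=4$ and $\beta_0^2=8/3$. Then $F=3/2$, and the squared frequencies for $n=0,1$ are $1/2$ and $6$. For $n\ge2$, the determinant $\kappa^2(\kappa^2-7)/2$, the trace $(3\kappa^2+1)/2$ and the discriminant $(\kappa^4+62\kappa^2+1)/4$ are positive. This ESU is neutrally stable against all scalar, vector and tensor perturbations.
\end{itemize}

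\section{Nonlinear Vector Perturbations and Conservation Laws}
From now on the field equations are used without approximation. The background is any closed Friedmann data set for (\ref{field}), with radius $a_0$, Hubble rate $H_0$, density $\rho_0$ and $\beta_0>0$. The ESU is a special case.

\medskip\noindent\emph{Bounded solutions.}
Consider a foliation by spacelike three-spheres $\Sigma_t$, $0\le t\le T$, where $\Sigma_0$ is the initial surface. Let $\n$ be its future unit normal, $N$ the lapse, $\gamma$ the induced metric with connection $D$, and $K=-\frac12\mathcal L_\n\gamma$. Norms are taken with the positive metric $g+2\n\otimes\n$. We call a solution \emph{$M$-bounded up to time $T$} if it contains a region with some such foliation on which
\begin{gather}
N,\ N^{-1},\ |\nabla N|,\ |K|,\ |\mathrm{Riem}(g)|,\ \mathrm{diam}\,\Sigma_t\ \le M,\label{B1}\\
|\phi|,\ \beta^{-1}\ \le M,\label{B2}\\
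|\Omega|\le M .\label{B3}
\end{gather}
Suppose that, in some coordinates, a solution stays close to an ESU, in $C^2$ for $g$ and in $C^1$ for $\phi$. Then it is $M$-bounded for all $T$, with one fixed $M$. The same holds near a periodic closed Friedmann universe. Boundedness is therefore a necessary condition for nonlinear stability, and a weak one, since $M$ may be large.

Fix $M$ and an integer $q\ge1$. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $M$, $q$, the background and the fixed profiles chosen below.

\medskip\noindent\emph{Initial data.}
Write points of $S^3\subset\mathbb C^2$ as $(\cos\chi\,e^{i\theta},\sin\chi\,e^{i\psi})$, with $0\le\chi\le\pi/2$, so that
\begin{equation}
\gamma_0=a_0^2\,(d\chi^2+\cos^2\!\chi\,d\theta^2+\sin^2\!\chi\,d\psi^2).
\end{equation}
Let $\xi=\partial_\theta$ and $r=|\xi|$. We call the circle $\chi=\pi/2$ the \emph{axis} and the circle $\chi=0$ the \emph{core}. The orbits of $\xi$ form a disc with polar coordinates $(\chi,\psi)$. For an integer $m\ge3$, let $\mathcal G=U(1)\times D_m$ be generated by the flow of $\xi$, the rotation $\varrho:\psi\mapsto\psi+2\pi/m$ and the reflection $\psi\mapsto-\psi$. The \emph{mirrors} $\psi\in(\pi/m)\mathbb Z$ divide the disc into $2m$ sectors.

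Choose three disjoint closed intervals in $(0,\pi/2)$, in increasing order. Let $b_1,b_2,b_3$ be smooth functions of $\chi$, positive in the interior of the respective interval and zero elsewhere, with $\int b_i\,\vol_{\gamma_0}=1$. For small $\delta>0$ put
\begin{equation}\label{J}
\eta=\delta m^{-q},\qquad \bar J=\delta\, b_1+\eta\, b_2-(\delta+\eta)\,b_3,\qquad J=\bar J+\eta\, b_2\cos m\psi .
\end{equation}
The angular momentum density will be $\nu J$. It describes two counter-rotating shells with $m$ weak rings between them. Since $\bar J$ has zero mean, the invariant vector field
\begin{equation}
W=\frac{\nu}{\sin\chi\cos\chi}\Big(\int_0^\chi\bar J\sin\chi'\cos\chi'\,d\chi'\Big)\partial_\chi+\frac{\nu\eta}{m}\,b_2\sin m\psi\;\partial_\psi
\end{equation}
vanishes near the axis and the core. It satisfies $\dv W=\nu J$. We take $\rho=\rho_0$, $u=\n$ and
\begin{equation}\label{data}
\gamma=\gamma_0,\qquad K=-H_0\gamma_0+d\theta\otimes W+W\otimes d\theta,\qquad \phi=E\,\n+\frac{\ell}{r^2}\,\xi,
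\end{equation}
where $E$ and $\ell$ are defined by
\begin{equation}\label{El}
E\pm\frac{\ell}{r}=\Big(\beta_0^2-\frac{2|W|^2}{\nu r^2}\pm\frac{2J}{r}\Big)^{1/2}.
\end{equation}
Thus $E\ell=J$ and $\nu(E^2+\ell^2/r^2)=\nu\beta_0^2-2|W|^2/r^2$. The perturbation of $K$ is trace free and has squared norm $2|W|^2/r^2$, so the second identity is the Hamiltonian constraint. The divergence of this perturbation is independent of $\theta$ and odd under $\theta\mapsto-\theta$. It is therefore a multiple of $d\theta$, namely $(\dv W)\,d\theta=\nu E\ell\,d\theta$. This is the momentum constraint.

The data are thus exact and $\mathcal G$-invariant. They lie within $C\delta$ of the background in $C^q$, uniformly in $m$. Assume that their development is $M$-bounded up to time $T$. Our aim is to bound $T$.

\medskip\noindent\emph{Choice of slicing.}
We first show that the foliation may be taken $\mathcal G$-invariant, at the cost of replacing $M$ by $C$ and $T$ by $T-C$. The positive metric $\hat g=g+2\beta^{-2}\phi\otimes\phi$ is invariant, and by (\ref{B2}) it is uniformly equivalent to $g+2\n\otimes\n$. The bounds on $N$ and $K$ amount to
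\begin{equation}\label{time}
g(\nabla t,\nabla t)\le-c,\qquad |\nabla t|_{\hat g}+|\nabla^2t|_{\hat g}\le C .
\end{equation}
An element $\Psi$ of $U(1)$ or of $D_m$ fixes a point of $\Sigma_0$. It therefore fixes the flow line of $\phi$ through that point, and hence a point of each $\Sigma_t$. The surface $\Psi(\Sigma_t)$ contains this point and has intrinsic $\hat g$-diameter at most $C$. By (\ref{time}), for $t\le T-C$ it lies in the foliated region and $|t\circ\Psi-t|\le C$. Composing two such elements gives the same for every $\Psi\in\mathcal G$.

Let $\bar t$ be the average of $t\circ\Psi$ over $\mathcal G$. It is invariant, vanishes on $\Sigma_0$ and obeys $|\bar t-t|\le C$. It also satisfies (\ref{time}), by the triangle inequality and the reversed triangle inequality for timelike vectors. This gives all of (\ref{B1})--(\ref{B3}) for the new slices, except the diameter bound. For that, project $\Sigma_t$ onto the slice $\bar t=t$ along the new normal lines. The time travelled, the new lapse and the new second fundamental form are bounded, so lengths grow by a factor at most $C$. From now on $t$ denotes the invariant time.

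\medskip\noindent\emph{Conservation laws.}
At all times define $E=-\phi\cdot\n$ and $\ell=\phi\cdot\xi$, so that $c\le E\le C$. Carry the coordinates $(\chi,\theta,\psi)$ along the flow of $\phi$. Then
\begin{equation}
\partial_t=\frac NE\,\phi=N\n+X,
\end{equation}
with $X$ tangent to the slices, and $\mathcal G$ acts on every slice in the same way. Since $\mathcal L_\xi\phi=0$, we have $\iota_\xi\Omega=-d\ell$. By (\ref{euler}), the forms $\Omega$, $d\ell$ and $\iota_\phi\vol_g$ are closed and annihilated by $\partial_t$. Hence
\begin{equation}\label{frozen}
\partial_t\ell=0,\qquad \Omega=d\ell\wedge d\theta,\qquad \partial_t(E\,\vol_\gamma)=0 .
\end{equation}
Away from the axis define the one-forms
\begin{equation}
\alpha=r^{-2}\gamma(\xi,\cdot),\qquad W=K(\xi,\cdot)-K(\xi,\xi)\,\alpha .
\end{equation}
Initially $\alpha=d\theta$ and $W$ is the field in (\ref{data}). Physically, $W$ measures the differential dragging of inertial frames, which is familiar from linear toroidal perturbations \cite{BLK}. The $\xi$ component of the momentum constraint is
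\begin{equation}\label{gauss}
\dv W=\nu E\ell+j,\qquad j=-(\rho+p)(u\cdot\n)(u\cdot\xi).
\end{equation}
Conservation of $T^{\mu\sigma}\xi_\sigma$ gives $\nabla_\mu[(\rho+p)(u\cdot\xi)u^\mu]=0$. For our data, therefore, $j=0$ at all times.

The evolution equation $\partial_t\gamma=-2NK+\mathcal L_X\gamma$ and the relation $[X,\xi]=0$ give $\partial_t\alpha=-2NW/r^2+\mathcal L_X\alpha$. By Cartan's formula,
\begin{equation}\label{wind}
\partial_t\alpha=-\frac{2N}{r^2}\,W+d\Big(\frac{N\ell}{Er^2}\Big)+\iota_Xd\alpha .
\end{equation}
The last term has zero pullback to a mirror. Indeed, $\iota_\xi d\alpha=0$, and the mirror is a two-dimensional surface tangent to both $X$ and $\xi$.

Finally, the two-form $\Omega-d\ell\wedge\alpha$ is annihilated by $\xi$. If $dA$ is the area form of the quotient metric on the disc, we can write
\begin{equation}\label{zeta}
\Omega-d\ell\wedge\alpha=d\ell\wedge(d\theta-\alpha)=\zeta\,dA .
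\end{equation}
Here $\zeta$ is the value of $\Omega$ on an orthonormal pair orthogonal to $\n$ and $\xi$, so $|\zeta|\le|\Omega|$. Both factors of $d\ell\wedge(d\theta-\alpha)$ vanish on the background. This is why the linear theory does not see this component of the vorticity.

\section{Vorticity Growth and Stability Analysis}
We show that $W$ cannot vanish on the rings. It then winds up their vortex lines in a fixed direction, which is incompatible with a bound on $\zeta$.

\medskip\noindent\emph{Geometrical bounds.}
By the Gauss equation the curvature of $\gamma$ is bounded. Every point is joined to the axis by a geodesic of length at most $C$, along which $\xi$ is a Jacobi field. On the axis $\xi=0$ and $D\xi$ generates a rotation of unit rate. The Jacobi equation gives
\begin{equation}\label{killing}
r+|D\xi|\le C,\qquad |d\alpha|\le Cr^{-2}.
\end{equation}
Together with $d\ell=-\iota_\xi\Omega$ and (\ref{B3}), this yields
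\begin{equation}\label{dl}
|D\ell|\le C .
\end{equation}
The isometry $\varrho$ fixes a point $o$ of the core and rotates its tangent space through $2\pi/m$. Any point is $x=\exp_ov$ with $|v|\le C$, and then $\varrho x=\exp_o(d\varrho\,v)$. By the Jacobi equation, $\exp_o$ has bounded differential on this ball. Hence
\begin{equation}\label{close}
\mathrm{dist}(x,\varrho x)\le C/m .
\end{equation}
Let $Z=K(\xi,\cdot)$. In $D_iZ_j=\xi^lD_iK_{jl}+K_{jl}D_i\xi^l$, the Codazzi equation replaces $D_iK_{jl}$ by $D_lK_{ij}$ plus spacetime curvature. Since $\mathcal L_\xi K=0$, the term $\xi^lD_lK_{ij}$ is a sum of products of $K$ and $D\xi$. So $|DZ|\le C$, and the function
\begin{equation}\label{S}
S=r|W|=|\xi\times Z|
\end{equation}
is Lipschitz on each slice with constant $C$. It also obeys $S\le Cr^2$.

\medskip\noindent\emph{Lower bound on the frame dragging.}
Define $\chi_1$ and $\chi_3$ by
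\begin{equation}
\int_{\chi<\chi_1}b_1\,\vol_{\gamma_0}=\frac34,\qquad\int_{\chi<\chi_3}b_3\,\vol_{\gamma_0}=\frac18 .
\end{equation}
Let $\mathcal A$ be the support of $b_2$ in $S^3$. Since $\ell$ is frozen, at all times $|\ell|\ge c\delta$ on the tori $\chi=\chi_1,\chi_3$, while $0\le\ell\le C\eta\le C/m$ on $\mathcal A$. None of the constants so far depends on $m$. We now set
\begin{equation}\label{m}
m=\lceil C_*/\delta\rceil ,
\end{equation}
where $C_*$ is a constant large enough for the two uses made of it below.

Fix $t$ and $x\in\mathcal A$, and take a shortest geodesic from $x$ to the $U(1)$ orbit of $\varrho x$. It is orthogonal to $\xi$ and projects to an embedded arc in the disc. By (\ref{close}) its length is at most $C/m$. By (\ref{dl}), $|\ell|\le C/m$ along it. For large $C_*$ it therefore cannot reach either torus, and it stays in $\chi_1<\chi<\chi_3$. The angle $\psi$ changes along it by at least $2\pi/m$ in absolute value. So a subarc $\Gamma$ crosses a sector from one mirror to the next.

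Let $\mathcal U\subset\Sigma_t$ be the union of the orbits in this sector which lie on the core side of $\Gamma$. It contains the part $\chi<\chi_1$ of the sector, and it is contained in $\chi<\chi_3$. By (\ref{frozen}) and (\ref{J}),
\begin{equation}
\int_{\mathcal U}E\ell\,\vol_\gamma=\int_{\mathcal U}J\,\vol_{\gamma_0}\ge\frac1{2m}\Big(\frac{3\delta}4-\frac{\delta+\eta}8\Big)\ge\frac{\delta}{4m}.
\end{equation}
By reflection symmetry, $W$ has no flux through the mirrors. Integration of (\ref{gauss}) over $\mathcal U$ then gives
\begin{equation}
\frac{|\nu|\delta}{4m}\le2\pi\int_\Gamma S\,ds\le\frac Cm\max_\Gamma S .
\end{equation}
The factor $m$ cancels, so $S\ge c\delta$ somewhere on $\Gamma$, with $c$ independent of $C_*$. Since $S$ is Lipschitz, $S(x)\ge c\delta-C/m$. Fixing $C_*$ large enough, we obtain
\begin{equation}\label{key}
S\ge c\delta,\qquad r^2\ge c\delta\qquad\text{on }\mathcal A,\text{ for all }0\le t\le T .
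\end{equation}
No smallness of the gravitational waves has been assumed. They are controlled because they cannot change $S$ by more than $C/m$ across a sector.

\medskip\noindent\emph{Winding of the vortex lines.}
Let $\mathcal C$ be the segment $\theta=\psi=0$ of $\mathcal A$, and let $ds$ be its length element in the quotient metric. On $\mathcal C$ we have $\ell=2\eta b_2/E|_{t=0}$. Extended by zero, this is a smooth nonnegative function of $\chi$, with maximum at least $c\eta$ and with $|\partial_\chi^2\ell|\le C\eta$. Taylor's formula and $\ell\ge0$ then give
\begin{equation}\label{glaeser}
|\partial_\chi\ell|\le C\sqrt{\eta\,\ell}\qquad\text{on }\mathcal C .
\end{equation}
Put $\ell_*=c_*\delta^4\eta$, with a small constant $c_*$. Choose a smooth function $f$ with $f(0)=0$, $0\le f'\le2/\ell_*$ and $f=1$ on $[\ell_*,\infty)$. Define
\begin{equation}
I(t)=\int_{\mathcal C}f(\ell)\,\alpha .
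\end{equation}
Then $I(0)=0$. The segment lies in a mirror, and $\ell=0$ at its ends. Equation (\ref{wind}) and an integration by parts give
\begin{equation}\label{Idot}
\dot I=-\int_{\mathcal C}\frac{2Nf(\ell)}{r^2}\,W-\int_{\mathcal C}\frac{N}{Er^2}\,\ell f'(\ell)\,d\ell .
\end{equation}

The vector $W$ is tangent to the mirror and orthogonal to $\xi$, so its pullback to $\mathcal C$ is $\pm|W|\,ds$. By (\ref{key}) it never vanishes. The sign is therefore the same along all of $\mathcal C$ and at all times. Moreover $|W|/r^2=S/r^3\ge c\delta$. Since $\ell$ rises from $\ell_*$ to at least $c\eta$, the bound (\ref{dl}) shows that the part of $\mathcal C$ where $f=1$ has length at least $c\eta$. So the first integral in (\ref{Idot}) has a fixed sign and modulus at least $c\delta\eta$.

In the second integral, $N/(Er^2)\le C/\delta$ and $\ell f'\le2$, and only points with $\ell\le\ell_*$ contribute. By (\ref{glaeser}) its modulus is at most $C\delta^{-1}\sqrt{\eta\ell_*}=C\sqrt{c_*}\,\delta\eta$. For small $c_*$ this is less than half of the first. Hence
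\begin{equation}\label{lower}
|I(t)|\ge c\,\delta\eta\,t .
\end{equation}

To bound $I$ from above, let $\mathcal D$ be the rectangle $\theta=0$, $0\le\psi\le\pi/m$ in $\mathcal A$. One of its sides is $\mathcal C$, and by (\ref{J}) the function $\ell$ vanishes on the other three. Since $d\theta=0$ on $\mathcal D$, Stokes' theorem and (\ref{zeta}) give
\begin{equation}
\pm I=\int_{\mathcal D}\big(f(\ell)\,d\alpha-f'(\ell)\,\zeta\,dA\big).
\end{equation}
By (\ref{frozen}), the integral $\int_{\mathcal D}2\pi rE\,dA$ keeps its initial value, which is at most $C/m$. With (\ref{key}) and (\ref{m}), the area of $\mathcal D$ is thus at most $C\sqrt\delta$. The form $d\alpha$ is a multiple of $dA$, with coefficient at most $C/\delta$ in modulus, and $|\zeta|\le C$. Therefore
\begin{equation}\label{upper}
|I(t)|\le C\sqrt\delta\,\big(\delta^{-1}+\ell_*^{-1}\big)\le C\delta^{-7/2}\eta^{-1}.
\end{equation}
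Comparing (\ref{lower}) with (\ref{upper}) gives $T\le C\delta^{-9/2}\eta^{-2}$, and $\eta\ge c\delta^{q+1}$. We have proved the following.

\begin{theorem}
Take any closed Friedmann data for (\ref{field}) with $\beta_0>0$, for either sign of $\nu$, any $\Lambda$ and any barotropic fluid with $\rho+p>0$ and $0<dp/d\rho\le1$. For every $M$ and every integer $q\ge1$ there are constants $C$ and $\delta_0>0$ with the following property. For $0<\delta<\delta_0$ there are smooth data, solving the constraints and lying within $C\delta$ of the given data in $C^q$, whose maximal development is not $M$-bounded up to time $C\delta^{-2q-7}$ in any foliation.

In particular, no such closed Einstein static universe, and no such periodic closed Friedmann universe, is nonlinearly stable.
\end{theorem}

Thus, if the solution stays smooth and satisfies (\ref{B1}) and (\ref{B2}) for this time, its vorticity grows from order $\delta$ to more than $M$. This applies to the linearly stable model of Section 3.

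\medskip\noindent\emph{Other theories.}
The role of $\phi$ can be played by any barotropic fluid with $\rho+p\ne0$. Define $h>0$ by $dh/h=dp/(\rho+p)$, and put $P=hu$ and $\nu=(\rho+p)/h^2$. Then $T=\nu P\otimes P+pg$, and the Euler equations take the standard form
\begin{equation}\label{P}
\nabla_\mu(\nu P^\mu)=0,\qquad \iota_PdP=0 .
\end{equation}
Replace $\phi$ by $P$ in (\ref{B2}) and (\ref{B3}), and require also that $\rho$ stay in a fixed compact interval where $\rho+p\neq0$. Then $\nu$ is a function of one sign, bounded away from zero and infinity.

The proof needs two changes. First, the frozen measure in (\ref{frozen}) is $\nu E\,\vol_\gamma$. Second, the initial $W$ is defined with the background value $\nu_0$, and (\ref{El}) is replaced by the inverse function theorem. This is possible because the map from $(\rho,u)$ to the energy and momentum densities is invertible near a state of rest. One obtains $\ell=\nu_0J/(\nu E)$, which has all the properties used above.

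Further fluids which start at rest keep $j=0$. Invariant scalar fields, of either kinetic sign, contribute nothing to (\ref{gauss}). We give these components their background data. Finally, under $g\mapsto e^{-2\sigma}g$ the equations (\ref{P}) keep their form, with the same one-form $P$ and with $\nu\mapsto e^{2\sigma}\nu$. This is also the coefficient of $P\otimes P$ in the Einstein frame stress tensor of a scalar-tensor theory. Hence we have the following.

\begin{corollary}
With boundedness understood in this way, Theorem 1 holds in general relativity with any $\Lambda$, at least one fluid of the stated kind, and any number of further such fluids and minimally coupled scalar fields, all interacting only through gravity. It also holds for the Einstein frame metric of a scalar-tensor theory with such a fluid, if a bound on $|\sigma|$ is included in the definition.
\end{corollary}

\section{A Fixed Perturbation and Its Growth Rate}
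The data of Theorem 1 depend on $M$. With the two fluids of Lyra cosmology we can also give one perturbation which works for all $M$, if derivatives of the vorticity are counted. We take $m=3$. A threefold symmetry makes low order Taylor coefficients at its fixed points isotropic, a fact exploited for Newtonian flows in \cite{EJ}.

Let $b(\chi)$ be smooth, equal to $1$ near the core and to $0$ near the axis. Put
\begin{equation}\label{data2}
W=\delta\,b\Big(\sin\chi\cos\chi\,\partial_\chi+\frac\nu3\sin^3\!\chi\sin3\psi\,\partial_\psi\Big),\qquad J=\delta\,b\sin^3\!\chi\cos3\psi .
\end{equation}
Then $j=\dv W-\nu J$ equals $2\delta$ on the core. Define $\gamma$, $K$ and $\phi$ by (\ref{data}) and (\ref{El}). Choose $\rho$ and $u$ so that the matter has energy density $\rho_0$ and momentum density $j\,d\theta$ relative to $\n$. The constraints hold as before, and the data differ from the background by $O(\delta)$ in every $C^q$.

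Assume (\ref{B1}) and (\ref{B2}), and assume that $\rho$ stays in a compact interval where $\rho+p>0$. Constants may depend on this interval. The choice of slicing and the bounds (\ref{killing}) did not use (\ref{B3}), so they remain available. By symmetry, matter which starts on the core stays there, and it conserves $h\,u\cdot\xi$. Thus $j$ has a fixed sign on the core, and $|j|\ge c\delta$ there.

Use the coordinate $z=x+iy=\sin\chi\,e^{i\psi}$ on the disc. By $D_3$ symmetry the quotient metric at $z=0$ is $\lambda(t)^2(dx^2+dy^2)$, and every invariant one-form on the disc is a multiple of $x\,dx+y\,dy$ up to $O(|z|^2)$. Using (\ref{gauss}) to fix the coefficient of $W$, we have
\begin{gather}
\ell=\ell_3\,\mathrm{Re}\,z^3+O(|z|^4),\qquad \alpha-d\theta=\tau(t)(x\,dx+y\,dy)+O(|z|^2),\\
W=\tfrac12\lambda^2j\,(x\,dx+y\,dy)+O(|z|^2),
\end{gather}
where $\ell_3\ge c\delta$ is constant and $\tau(0)=0$. The last two terms of (\ref{wind}) are $O(|z|^2)$, because $\ell=O(|z|^3)$ and because both $d\alpha$ and the projection of $X$ vanish at $z=0$. Equations (\ref{wind}) and (\ref{zeta}) give the exact relations
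\begin{equation}\label{exact}
\dot\tau=-\frac{N\lambda^2j}{r^2}\bigg|_{z=0},\qquad \zeta=-\frac{3\tau\ell_3}{\lambda^2}\,\mathrm{Im}\,z^3+O(|z|^4).
\end{equation}

The core is a closed geodesic of length $2\pi r$. Its normal exponential map covers $\Sigma_t$ within distance $C$, so the volume of $\Sigma_t$ is at most $Cr$. By (\ref{frozen}) this volume is at least $c$. Hence $c\le r\le C$ on the core. Since $Er\lambda^2$ is constant there, also $c\le\lambda\le C$. It follows from (\ref{exact}) that $|\tau|\ge c\delta t$.

The third derivative of $\zeta$ along the unit geodesic of $\Sigma_t$ which leaves the core orthogonally in the $y$ direction therefore has modulus $18|\tau|\ell_3\lambda^{-5}\ge c\delta^2t$. Now $\zeta$ is the contraction of $\Omega$ with the unit bivector orthogonal to $\n$ and $\xi$. On the core $\Omega=\nabla\Omega=0$, while $K$ and the spatial derivative of this bivector are bounded. So the same third derivative is at most $C(|\nabla^2\Omega|+|\nabla^3\Omega|)$. This proves the following.

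\begin{theorem}
For a background as in Theorem 1 and any sufficiently small $\delta>0$, consider the development of the data defined by (\ref{data2}). Suppose that up to time $T$ it satisfies (\ref{B1}) and (\ref{B2}) for some $M$, and that $\rho$ stays in a compact interval where $\rho+p>0$. Then
\begin{equation}
\sup_{0\le t\le T}\big(|\nabla^2\Omega|+|\nabla^3\Omega|\big)\ge c\,\delta^2(T-C),
\end{equation}
with $c$ and $C$ independent of $\delta$ and $T$.
\end{theorem}

\section{Conclusion}
The neutral stability of vector perturbations of the closed Einstein static universe does not survive in the exact theory. A weak circulation drags the inertial frames, and conservation of angular momentum prevents this dragging from fading while the universe stays bounded. The vortex lines are then wound up at a rate of fixed sign. In Lyra geometry the displacement vector itself supplies the vorticity, so no choice of sound speed, cosmological constant or $\beta_0$ removes the effect. The proofs do not depend on the time orientation. A static or oscillating past state of this kind is therefore not stable either.

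The results have three limits. Theorem 1 does not say which bound fails first: the vorticity may become large, the geometry or the displacement vector may degenerate, or the solution may lose smoothness, for example through a shock. The unstable data are symmetric, which is enough to disprove stability but does not describe a typical perturbation. Finally, viscous, elastic or collisionless matter can transport angular momentum across flow lines. Such sources, including that of \cite{GHRT}, are not covered.

\end{document}
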